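\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tv}{\tilde v}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The determining form from one flux estimate]
{The determining form for the 2D Navier-Stokes equations from one flux estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foias, Jolly, Kravchenko and Titi constructed an ordinary differential equation, the
{\it determining form}, in the space of bounded trajectories of the Fourier modes $|k|\le N$ of the
two-dimensional Navier-Stokes equations. Its vector field is globally Lipschitz, it has an absorbing
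ball, and its traveling waves are exactly the projections of the trajectories in the global attractor.
We give a short, self-contained proof of these three facts. Each follows from one bound on the
enstrophy flux through the circle $|k|=N$, obtained by counting lattice points in an annulus.
The constant in this bound does not depend on $N$. As a result, the several logarithmic conditions
of the original proof are replaced by the single condition $N\ge 18G$, where $G$ is the Grashof number.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of Foias and Prodi \cite{FP} that finitely many Fourier modes
determine the long-time behavior of the two-dimensional Navier-Stokes equations (NSE). With periodic
boundary conditions it is enough to keep the modes $|k|\le N$, with $N$ a constant multiple of the
Grashof number $G$ \cite{JT}. The high-mode part of a trajectory in the global attractor $\cA$ is then
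a function $W$ of its whole low-mode part.

An inertial manifold \cite{FST} would express the high modes through the present value of the low ones,
and so reduce the NSE to finitely many ordinary differential equations. Such a manifold has recently
been constructed on the sphere \cite{IKX}, but we know of none on the torus. Foias, Jolly, Kravchenko
and Titi \cite{FJKT1} found a substitute. They extended $W$ to the Banach space $X$ of all bounded
continuous low-mode trajectories, and used it to define an equation $dv/dt=F(v)$ in $X$, called the
{\it determining form}. Their main result \cite[Theorems 5.3, 6.2 and 7.1]{FJKT1} has three parts:
\begin{enumerate}
\item[(i)] $F:X\to X$ is globally Lipschitz;
\item[(ii)] the equation has an absorbing ball, whose radius is explicit in $N$ and $G$;
\item[(iii)] a solution is a traveling wave, $v(t,s)=v_0(t+s)$, if and only if $v_0$ is the projection
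of a trajectory in $\cA$.
\end{enumerate}
For large $G$ their hypotheses amount to $N\gtrsim G(\ln N)^{1/4}$ in (i) and (ii), and to
$N\gtrsim G(\ln N)^{3/4}$ in (iii). The proof draws on seven trilinear inequalities, three of them
logarithmic, and on the time analyticity of solutions in $\cA$.

We prove (i)--(iii), for the same $F$ and for every force in $L^2$, whenever $N\ge18G$. Our starting
point is that, in terms of vorticity, the nonlinearity enters each step through one quantity: the
enstrophy exchanged between the modes inside and outside the circle $|k|=N$. In Section \ref{specsec}
we bound this flux with no logarithmic loss. Applied to the high modes, the bound gives $W$
(Section \ref{Wsec}) and then (i) (Section \ref{formsec}). Applied to the low modes, it gives (ii)
(Section \ref{ballsec}). Applied to their sum, it gives (iii) (Section \ref{wavesec}). The only other
estimates of the nonlinear term that we need come from the H\"older and Cauchy-Schwarz inequalities,
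and analyticity is not used. Section \ref{compsec}, which is not part of the proof, compares our
condition on $N$ with the original ones.

The definitions of $W$ and $F$, the Galerkin construction of $W$, and the order of the steps are those
of \cite{FJKT1}. For abstract parabolic equations with a globally Lipschitz nonlinearity, a short
construction of $W$ is given in \cite[Section 3]{KKZ}. The later determining forms of
\cite{FJKT2,FJLT} are built by feedback control and admit general interpolants. They are different
equations, in which $\cA$ appears as a set of steady states. Our flux bound is an estimate for a Hankel
operator. With a half-plane in place of the disc it would follow from Nehari's theorem, since traces of
$H^1$ functions on lines lie in BMO; see \cite{BP} for a related problem in which the disc behaves
differently. We have not found the bound for the disc in the literature.

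\section{Preliminaries on the Navier-Stokes equations}

Consider the NSE on the periodic square $[0,L]^2$ with viscosity $\nu$, and let $\kappa_0=2\pi/L$.
We measure length in units of $1/\kappa_0$ and time in units of $1/(\nu\kappa_0^2)$, so that
$\nu=\kappa_0=1$. To restore dimensions, multiply each bound on $\|\cdot\|$ below by $\nu\kappa_0$.

Let $H$ be the space of divergence-free $L^2$ vector fields of mean zero, with scalar product
$(\cdot,\cdot)$ and norm $|\cdot|$. Let $A=-\Delta$, $V=D(A^{1/2})$ and $\|u\|=|A^{1/2}u|$. Let $B(y,z)$
be the Leray projection of $(y\cdot\nabla)z$, and $B(u)=B(u,u)$. The NSE are
\begin{equation}\label{NSE}
\frac{du}{ds}+Au+B(u)=f,\qquad 0\ne f\in H,
\end{equation}
and in these units the Grashof number is $G=|f|$. A {\it trajectory in $\cA$} is a solution of
\eqref{NSE} on all of $\bR$ that is bounded in $V$. Such a solution belongs to $L^2_\loc(\bR;D(A))$ and
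satisfies $\|u(s)\|\le G$ (see \cite{CF}). We also recall \cite[Ch.~III, Lemma 1.2]{Te} that if
$z\in L^2_\loc(\bR;D(A))$ and $z'\in L^2_\loc(\bR;H)$, then $z$ is continuous in $V$, the function
$\|z\|^2$ is locally absolutely continuous, and
\begin{equation}\label{chain}
\frac12\frac{d}{ds}\|z\|^2=(z',Az).
\end{equation}

Write $u=\sum_{k\in\bZ^2}\hat u_ke^{ik\cdot x}$, so that $|u|^2=4\pi^2\sum|\hat u_k|^2$. For $n\ge1$ let
$P_n$ be the projection onto the modes $|k|\le n$, and let $Q_n=I-P_n$. Fix $N\ge1$ and put
\[
P=P_N,\qquad Q=Q_N,\qquad g=Pf,\qquad h=Qf,\qquad \ell=(\ln eN)^{1/2}.
\]
Exactly $8j$ lattice points have $\max(|k_1|,|k_2|)=j$. Hence $\sum_{0<|k|\le N}|k|^{-2}\le8\ell^2$ and
$\sum_{|k|>N}|k|^{-4}\le20N^{-2}$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{sup}
\|Pu\|_\infty\le\ell\|Pu\|,\qquad \|Qu\|_\infty\le N^{-1}|AQu|.
\end{equation}
Since $(B(y,z),e)=-((y\cdot\nabla)e,z)$ for each eigenfunction $e$ of $A$, there are constants $C_n$
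such that
\begin{equation}\label{finite}
\|P_nB(y,z)\|\le C_n|y||z|.
\end{equation}

We handle the nonlinear term through the trilinear form
\[
b(u,y,z)=-\int(\curl y)\;u\cdot\nabla\curl z\,dx.
\]
For divergence-free fields we have $|\curl y|=\|y\|$, $|\nabla\curl z|=|Az|$ and
$\curl B(u)=u\cdot\nabla\curl u$. Integration by parts and H\"older's inequality therefore give
\begin{gather}
(B(u),Az)=b(u,u,z),\qquad b(u,y,z)=-b(u,z,y),\label{ident}\\
|b(u,y,z)|\le\|u\|_\infty\|y\||Az|.\label{holder}
\end{gather}
In particular $b(u,z,z)=0$. The identities are checked on trigonometric polynomials, and they extend by
continuity to all the arguments that occur below.

\section{Specific preliminaries}\label{specsec}

Every differential inequality in this paper has the following form (compare \cite[Lemma 3.1]{FJKT1}).

\begin{lemma}\label{gronwall}
Let $a,\kappa>0$ and $K\ge0$. Suppose that on some interval $\|z\|^2$ is locally absolutely continuous
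and that, almost everywhere, $|Az|\ge\kappa\|z\|$ and
\[
\frac12\frac{d}{ds}\|z\|^2+a|Az|^2\le K|Az|.
\]
Then for $s\ge s_0$ in that interval
\[
\|z(s)\|^2\le e^{-a\kappa^2(s-s_0)}\|z(s_0)\|^2
+\bigl(1-e^{-a\kappa^2(s-s_0)}\bigr)\Bigl(\frac{K}{a\kappa}\Bigr)^2.
\]
In particular $\|z(s)\|\le K/(a\kappa)$ if $z(s_0)=0$, or if the interval is $\bR$ and $\|z\|$ is bounded.
\end{lemma}

\begin{proof}
Since $2K|Az|\le a|Az|^2+K^2/a$, we have $\frac{d}{ds}\|z\|^2+a\kappa^2\|z\|^2\le K^2/a$. Integrate, and
in the last case let $s_0\to-\infty$.
\end{proof}

Next is the flux estimate. It says that when $y$ and $z$ lie on opposite sides of the cutoff,
$\|u\|_\infty$ in \eqref{holder} may be replaced by $3\|u\|$.

\begin{lemma}\label{flux}
Let $u,y\in V$ and $z\in D(A)$. If one of $y,z$ is in $PH$ and the other is in $QH$, then
\[
|b(u,y,z)|\le3\|u\|\|y\||Az|.
\]
\end{lemma}

\begin{proof}
Call two lattice points {\it opposite} if exactly one of them has modulus at most $N$. Let
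$d(k)=\bigl||k|-N\bigr|$, and let $S(l)$ be the set of points $k$ opposite to $l$ with $d(k)\le d(l)$.
We claim that
\begin{equation}\label{count}
\sum_{k\in S(l)}|k-l|^{-2}\le24\pi\qquad\text{for every }l\in\bZ^2.
\end{equation}
Put $D=\max(1,d(l))$. The points of $S(l)$ are at distance at least $D$ from $l$, and their moduli lie
in an interval of length $D$. For $\rho\ge D$, let $n(\rho)$ be the number of them within distance
$\rho$ of $l$. The unit squares centered at these points do not overlap. They lie in the disc $E$ of
radius $2\rho$ about $l$, and the moduli of their points lie in an interval of length $3D$. A circle
about the origin meets $E$ in an arc of length at most $4\pi\rho$, because this arc is part of the
boundary of a convex subset of $E$. Computing area in polar coordinates, we get
$n(\rho)\le12\pi\rho D$. The sum in \eqref{count} equals $\int_D^\infty2\rho^{-3}n(\rho)\,d\rho$, and
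the claim follows.

Now let $\alpha=\curl y$ and $\zeta=\nabla\curl z$. By Parseval's identity,
\[
|b(u,y,z)|\le4\pi^2\sum_{k,l\text{ opposite}}|\hat u_{k-l}||\hat\alpha_l||\hat\zeta_k|.
\]
By the Cauchy-Schwarz inequality and \eqref{count}, the pairs with $k\in S(l)$ contribute at most
\[
4\pi^2\Bigl(\sum_{k,l}|k-l|^2|\hat u_{k-l}|^2|\hat\zeta_k|^2\Bigr)^{1/2}
\Bigl(\sum_l\sum_{k\in S(l)}\frac{|\hat\alpha_l|^2}{|k-l|^2}\Bigr)^{1/2}
\le\frac{\sqrt{24\pi}}{2\pi}\|u\||\zeta||\alpha|.
\]
All other pairs have $l\in S(k)$, and exchanging the roles of $\alpha$ and $\zeta$ gives the same bound
for them. Finally, $\sqrt{24\pi}/\pi<3$.
\end{proof}

\section{The map $W$ on $C_b(\bR,PH)$}\label{Wsec}

Let $X=C_b(\bR,PH)$ and $Y=C_b(\bR,QV)$, both with the norm $\sup_s\|\cdot\|$. Let $\varphi$ be the
continuous function that equals $1$ on $[0,2G]$, vanishes on $[3G,\infty)$, and is affine in between.
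For $v\in X$ put $\tv(s)=\varphi(\|v(s)\|)\,v(s)$. Then
\begin{equation}\label{cutoff}
\|\tv\|_X\le3G,\qquad\|\tv_1-\tv_2\|_X\le4\|v_1-v_2\|_X.
\end{equation}
To see the second inequality, fix $s$. Either both cutoffs vanish, or, say, $\|v_1(s)\|\le3G$. In the
latter case use the fact that $\varphi$ has Lipschitz constant $1/G$.

For $v\in X$ we study the high-mode equation
\begin{equation}\label{high}
\frac{dw}{ds}+Aw+QB(\tv+w)=h.
\end{equation}
A {\it bounded solution} is a function $w\in L^\infty(\bR;QV)\cap L^2_\loc(\bR;D(A))$ that satisfies
\eqref{high} in the sense of distributions. Since $|B(u)|\le\|u\|_\infty\|u\|$, it follows from
\eqref{sup} that $w'\in L^2_\loc(\bR;H)$. Thus \eqref{chain} applies, and $w\in Y$.

Through Section \ref{wavesec} we assume that
\begin{equation}\label{hyp}
N\ge18G,
\end{equation}
and we set
\[
R=\frac{|h|+27G^2}{N-9G},\qquad M=(9G^2+R^2)^{1/2}.
\]
By \eqref{hyp} we have $3G\le N/6$ and $R\le 1/9+N/6\le5N/18$. Hence
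\begin{equation}\label{small}
M\le N/3.
\end{equation}

We first construct a bounded solution. For an integer $n>N$, let $w_n(s)\in P_nQH$ solve the Galerkin
system
\[
\frac{dw_n}{ds}+Aw_n+P_nQB(u_n)=P_nh,\qquad u_n=\tv+w_n,\qquad w_n(-n)=0.
\]
By \eqref{ident}, $(B(u_n),Aw_n)=b(u_n,\tv,w_n)$. Since $\|u_n\|\le3G+|Aw_n|/N$, Lemma \ref{flux} gives
\begin{equation}\label{fluxhigh}
|b(u_n,\tv,w_n)|\le27G^2|Aw_n|+\frac{9G}{N}|Aw_n|^2.
\end{equation}
Therefore
\begin{equation}\label{apriori}
\frac12\frac{d}{ds}\|w_n\|^2+\Bigl(1-\frac{9G}{N}\Bigr)|Aw_n|^2\le(|h|+27G^2)|Aw_n|.
\end{equation}
By Lemma \ref{gronwall} with $\kappa=N$, we have $\|w_n\|\le R$, so $w_n$ exists on $[-n,\infty)$.
Integrating \eqref{apriori} then bounds $\int|Aw_n|^2ds$ over each bounded interval, uniformly in $n$.
For fixed $m$ the functions $P_mw_n$ are uniformly Lipschitz by \eqref{finite}, while
$|Q_mw_n|\le R/m$. By the Arzel\`a-Ascoli theorem a subsequence converges in $H$, uniformly on bounded
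intervals. The limit $w$ inherits both bounds, and by \eqref{finite} it satisfies every projection
$P_m$ of \eqref{high}. Thus $w$ is a bounded solution with $\|w\|_Y\le R$.

Next let $w_1,w_2$ be bounded solutions for $v_1,v_2\in X$, with $\|w_2\|_Y\le R$. Put $u_i=\tv_i+w_i$,
$\delta=\tv_1-\tv_2$ and $\gamma=w_1-w_2$, and note that $\|u_2\|\le M$. Since
$b(u_1,\gamma,\gamma)=0$,
\[
(B(u_1)-B(u_2),A\gamma)=b(u_1,\delta,\gamma)+b(\delta+\gamma,u_2,\gamma).
\]
We estimate the first term by Lemma \ref{flux}, and the second by \eqref{holder} and \eqref{sup}:
\begin{equation}\label{diff}
\frac12\frac{d}{ds}\|\gamma\|^2+\Bigl(1-\frac MN\Bigr)|A\gamma|^2
\le(3\|u_1\|+\ell M)\|\delta\||A\gamma|.
\end{equation}
If $v_1=v_2$, then $\delta=0$, and Lemma \ref{gronwall} gives $\gamma=0$. We have proved the following.

\begin{lemma}\label{Wlemma}
For each $v\in X$, equation \eqref{high} has exactly one bounded solution $w=W(v)$. It satisfies
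$\|W(v)\|_Y\le R$, and hence $\|\tv(s)+W(v)(s)\|\le M$ for all $s$.
\end{lemma}

By uniqueness, $W$ commutes with the shifts $(\tau_tv)(s)=v(s+t)$.

\begin{remark}
Uniqueness also holds among weak solutions that are merely bounded in $V$, because these lie in
$L^2_\loc(\bR;D(A))$. Indeed, let $u=\tv+w$ and test \eqref{high} with $AP_nw$, $n>N$. The nonlinear term
is $b(u,\tv,P_nw)+b(u,Q_nw,P_nw)$. By Lemma \ref{flux} for the radii $N$ and $n$, it is at most
$3\|u\|(\|\tv\|+\|w\|)|AP_nw|$ in absolute value. So $\int|AP_nw|^2ds$ over a bounded interval is
bounded uniformly in $n$.
\end{remark}

\section{The determining form}\label{formsec}

Take $w_i=W(v_i)$ in \eqref{diff}. By \eqref{cutoff} the right-hand side is at most
$16\ell M\|v_1-v_2\|_X|A\gamma|$, and by \eqref{small} we have $1-M/N\ge2/3$. Lemma \ref{gronwall} with
$\kappa=N$ now yields the Lipschitz property of $W$.

\begin{corollary}\label{Wlip}
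The map $W:X\to Y$ is globally Lipschitz, with constant $L_W\le24\ell M/N$.
\end{corollary}

The determining form of \cite{FJKT1} is the equation
\begin{equation}\label{DF}
\frac{dv}{dt}=F(v),\qquad F(v)=g-Av-PB(\tv+W(v)),
\end{equation}
where $A$ and $B$ act at each $s$ separately. Like $W$, the map $F$ commutes with shifts.

\begin{theorem}\label{ODE}
If $N\ge18G$, then $F:X\to X$ is globally Lipschitz. Hence \eqref{DF} has a unique solution, defined for
all $t\in\bR$, for each initial value in $X$.
\end{theorem}

\begin{proof}
By \eqref{finite}, $F$ maps $X$ into $X$. With $u_i=\tv_i+W(v_i)$, write
$B(u_1)-B(u_2)=B(u_1,u_1-u_2)+B(u_1-u_2,u_2)$. Then \eqref{finite}, \eqref{cutoff}, Lemma \ref{Wlemma}
and Corollary \ref{Wlip} give
\[
\|F(v_1)-F(v_2)\|_X\le\bigl[N^2+2C_NM(4+L_W)\bigr]\|v_1-v_2\|_X.\qedhere
\]
\end{proof}

\section{Absorbing ball}\label{ballsec}

Let $v\in X$, $w=W(v)$ and $u=\tv+w$. At each $s$, $\tv$ is a scalar multiple of $v$, so
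$b(u,\tv,v)=0$. Lemma \ref{flux} then gives
\begin{equation}\label{fluxlow}
(B(u),Av)=b(u,w,v),\qquad|b(u,w,v)|\le3M\|w\||Av|.
\end{equation}
If $v=v(t,s)$ solves \eqref{DF}, it follows that for each fixed $s$
\[
\frac12\frac{\partial}{\partial t}\|v\|^2+|Av|^2\le(|g|+3MR)|Av|.
\]
Applying Lemma \ref{gronwall} with $a=\kappa=1$ and taking the supremum over $s$, we obtain the following.

\begin{theorem}\label{ball}
Let $N\ge18G$ and $r=|g|+3MR$. Every solution of \eqref{DF} satisfies
\[
\|v(t)\|_X^2\le e^{-t}\|v(0)\|_X^2+(1-e^{-t})r^2,\qquad t\ge0.
\]
Thus each ball about the origin of radius greater than $r$ is forward invariant and absorbs all bounded
subsets of $X$.
\end{theorem}

For $G\ge1$ we have $r=O(G+G^3/N)$. This is the bound of \cite[Theorem 6.2]{FJKT1} without its factor
$\ln eN$.

\section{Traveling waves}\label{wavesec}

A solution of \eqref{DF} is a {\it traveling wave} if $v(t)=\tau_tv_0$ for all $t$, that is, if
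$v(t,s)=v_0(t+s)$. This happens exactly when $v_0\in X$ is differentiable and
\begin{equation}\label{profile}
\frac{dv_0}{ds}=F(v_0).
\end{equation}
Necessity follows by differentiating at $t=0$. Conversely, \eqref{profile} makes $v_0'$ bounded, so
$\|\tau_tv_0-v_0\|_X=O(|t|)$. Since $F$ is Lipschitz and commutes with shifts, also
$\|\tau_tv_0'-v_0'\|_X=O(|t|)$. Hence $t\mapsto\tau_tv_0$ is differentiable in $X$, with derivative
$\tau_tv_0'=F(\tau_tv_0)$.

\begin{theorem}\label{waves}
Let $N\ge18G$. The solution of \eqref{DF} with initial value $v_0\in X$ is a traveling wave if and only
if $v_0=PU$ for a trajectory $U$ in $\cA$. In that case $U=v_0+W(v_0)$.
\end{theorem}

\begin{proof}
Let $U$ be a trajectory in $\cA$ and $v_0=PU$. Since $\|U\|\le G$, we have $\tv_0=v_0$. The high-mode
part of \eqref{NSE} and Lemma \ref{Wlemma} give $QU=W(v_0)$. The low-mode part of \eqref{NSE} is then
\eqref{profile}.

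Conversely, let $v_0$ satisfy \eqref{profile}. Put $w=W(v_0)$, $u=\tv_0+w$ and $U=v_0+w$. Adding
\eqref{high} to \eqref{profile} gives
\begin{equation}\label{sum}
\frac{dU}{ds}+AU+B(u)=f.
\end{equation}
Write $\varphi$ for $\varphi(\|v_0(s)\|)$. By \eqref{ident},
$(B(u),Aw)=b(u,\tv_0,w)=-\varphi\,b(u,w,v_0)$. Together with \eqref{fluxlow} and \eqref{small}, this
shows that
\begin{equation}\label{absorb}
|(B(u),AU)|=(1-\varphi)|b(u,w,v_0)|\le\frac{3M}{N}|Aw||Av_0|\le\frac12|AU|^2.
\end{equation}
Testing \eqref{sum} with $AU$, we get
\[
\frac12\frac{d}{ds}\|U\|^2+\frac12|AU|^2\le G|AU|.
\]
As $U$ is bounded in $V$, Lemma \ref{gronwall} with $\kappa=1$ gives $\|v_0\|\le\|U\|\le2G$ on $\bR$.
Hence $\varphi\equiv1$ and $u=U$, so \eqref{sum} is the NSE and $U$ is a trajectory in $\cA$.
\end{proof}

\section{The original conditions on $N$}\label{compsec}

The hypotheses of \cite{FJKT1} involve absolute constants $c_A,c_L,c_T$, whose values are not specified
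there. They are constants for which the Agmon and Ladyzhenskaya inequalities (see \cite{CF}) and Titi's
inequalities \cite{Ti} hold, and so in particular
\begin{gather*}
\|y\|_\infty\le c_A|y|^{1/2}|Ay|^{1/2},\qquad|(B(y,z),y)|\le c_L|y|\|y\|\|z\|,\\
|(B(y,z),e)|\le c_T\ell\|y\|\|z\||e|\quad\text{if $z$ or $e$ is in $PH$}.
\end{gather*}
Put $R_*=(|h|+9c_T\ell G^2)/(N-3c_LG)$, where $N>3c_LG$; this is $G\beta(G,N)$ in the notation of
\cite{FJKT1}. That paper assumes
\begin{equation}\label{old1}
N>(c_A+c_L)(9G+R_*)
\end{equation}
and finds the radius $r_0=|g|+c_T\ell(6G+R_*)R_*$. For traveling waves it also assumes
\begin{equation}\label{old2}
N\ge(72c_T^2+11c_T)\ell^2R_*.
\end{equation}
Condition \eqref{old1} implies \eqref{hyp} if $c_A+c_L\ge2$. Whatever the constants are, it does so for
all large $N$.

Even for the smallest admissible constants, the argument above gives the theorems under these exact
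hypotheses and with the radius $r_0$. Replace $R$ by $R_*$ and $M$ by $3G+R_*$, and change three bounds.
\begin{itemize}
\item In \eqref{fluxhigh}, the left-hand side equals $|(B(\tv),Aw_n)+(B(w_n,A\tv),w_n)|$. This is at most
$9c_T\ell G^2|Aw_n|+3c_L(G/N)|Aw_n|^2$, which leads to $\|w_n\|\le R_*$.
\item In \eqref{diff}, use $\|\gamma\|_\infty\le c_A|A\gamma|/N$. The coefficient on the left becomes
$1-c_AM/N$, which is positive by \eqref{old1}.
\item In \eqref{fluxlow}, $b(u,w,v)=(B(\tv,w)+B(w,\tv)+B(w),Av)$, so $3M$ may be replaced by
$c_T\ell(6G+R_*)$. This turns $r$ into $r_0$.
\end{itemize}
The last inequality in \eqref{absorb} then requires $c_T\ell(6G+R_*)\le N$. By \eqref{old2} we have
$c_T\ell R_*\le N/11$. Since $R_*\ge9c_T\ell G^2/N$, this also gives $c_T\ell G\le N/9$, and the
requirement is met.

\begin{remark}
In the arXiv version of \cite{FJKT1}, the flux term in the traveling wave argument is treated as an
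extra force. This requires $\ell R_*\lesssim1$, that is, $N\gtrsim G^2\ln N$, and a factor $G$ appears to
be lost where that requirement is deduced from \eqref{old2}. In \eqref{absorb} the flux is absorbed by
the dissipation instead, so the theorem does hold under the hypothesis stated there.
\end{remark}

\end{document}
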